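# Lipschitz regularity for the parabolic $p$-Laplace system on spaces with synthetic Ricci bounds

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study bounded local weak solutions of the system
$$u_t=\operatorname{div}\big(|\nabla u|^{p-2}\nabla u\big),\qquad 1<p<\infty,$$
on a metric measure space satisfying the condition $\mathrm{RCD}(-\kappa,N)$. For $N<\infty$ we prove that every such solution is locally Lipschitz in space and $1/2$-Hölder in time. If $|u|\le M$ in $B_R\times(0,T)$, then
$$|\nabla u|\le C(p,N)\Big(\frac MR+M\sqrt\kappa+\Big(\frac{M^2}{T}\Big)^{1/p}\Big)\quad\text{in } B_{R/2}\times(T/2,T).$$
For $N=\infty$ we prove that $|\nabla u|$ is exponentially integrable, with constants depending only on $p$. We also show that $u_t$ and the covariant derivative of $|\nabla u|^{(p-2)/2}\nabla u$ are locally square integrable. Finally, every bounded $p$-harmonic function on an $\mathrm{RCD}(-\kappa,\infty)$ space satisfies $|\nabla u|\le C(p)\sqrt\kappa\operatorname{osc}u$. This extends Brighton's Liouville theorem to all $p>1$.

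## 1. Introduction

Let $(X,\mathsf d,\mathfrak m)$ be an $\mathrm{RCD}(-\kappa,N)$ space with $\kappa\ge0$ and $N\le\infty$, let $B_R=B_R(x_0)$, and let $1<p<\infty$. We are interested in local solutions $u=(u^1,\dots,u^k)$ of
$$u_t=\operatorname{div}\big(|\nabla u|^{p-2}\nabla u\big)\qquad\text{in } Q=B_R\times(0,T). \tag{1.1}$$
Here $|\nabla u|^2=\sum_\alpha|\nabla u^\alpha|^2$, and no initial or boundary condition is imposed.

In $\mathbb R^N$, the boundedness of the gradient is the basic regularity theorem for (1.1). Its proof differentiates the system. An RCD space has no translations with which to do this, and we ask whether the theorem remains true there.

### 1.1. Previous work

The Euclidean gradient bound is due to Uhlenbeck [27] for stationary solutions and to DiBenedetto and Friedman [11] for the evolution system. The extension to bounded solutions with $p$ close to $1$ is treated in [8, 10].

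On doubling spaces with a Poincaré inequality, De Giorgi's method gives Hölder continuity for scalar equations, see [21]. It does not apply to systems. Moreover, on such spaces even harmonic functions need not be Lipschitz [19].

On $\mathrm{RCD}(K,N)$ spaces with $N<\infty$, the case $p=2$ is well understood.

- Harmonic functions are locally Lipschitz [18].
- The same holds for harmonic maps into $\mathrm{CAT}(0)$ spaces [14, 22] and for their heat flow [17].

For $p\ne2$ the available results concern elliptic equations.

- Benatti and Violo [5] proved second-order and Lipschitz estimates on bounded spaces, for $p$ in a subinterval of $(1,3+\frac2{N-2})$. Their second-order estimate also covers $N=\infty$, with $p$ in a subinterval of $(1,3)$.
- Schulz and Violo [25] used Galerkin's method to prove that $p$-harmonic functions on $\mathrm{RCD}(K,N)$ spaces are locally Lipschitz for every $p>1$.

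To our knowledge, no local gradient bound was known for (1.1) with $p\neq2$ in this setting, even for $k=1$.

Less is known without an upper bound on the dimension. Brighton [7] proved that bounded harmonic functions on a weighted manifold with nonnegative Bakry–Émery tensor are constant, with no assumption on the weight. The gradient estimates for $p$-harmonic functions in [12, 28] require a finite dimension parameter.

### 1.2. Description of results

We prove the gradient bound for bounded solutions of (1.1) on every $\mathrm{RCD}(-\kappa,N)$ space with $N<\infty$, for all $p>1$ and all $k\geq 1$. Most of the proof is independent of $N$. On $\mathrm{RCD}(-\kappa,\infty)$ spaces it gives second-order regularity and exponential integrability of the gradient. For scalar stationary solutions it also gives a global Lipschitz bound that depends only on $p$, $\kappa$ and the oscillation.

The proof has three ingredients.

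1. We approximate the local solution by solutions of penalized, uniformly parabolic problems on the whole of $X$. Comparison with the heat flow shows that these have square integrable Hessians. This step adapts a criterion of Brezis [6, Ch. IV]. It needs neither compactness nor cut-off functions with bounded Laplacian.
2. We apply the Bochner inequality with weights that depend on the gradient, as is done in [5, 9, 25].
3. We convert the weighted Hessian bound into higher integrability of the gradient. In $\mathbb R^N$ this is done with inequalities of Gagliardo–Nirenberg type, see [4, 8, 10]. These use the bound $|\Delta v|\le\sqrt N|\mathrm{Hess}\,v|$, which is not available for $N=\infty$. We integrate by parts through the equation instead, using a weight of Bernstein type.

Two limitations should be noted. First, we assume that $u$ is bounded. This cannot be dropped for $p<2N/(N+2)$, even in $\mathbb R^N$. Second, for $N=\infty$ we do not prove that local solutions are Lipschitz.

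## 2. The function spaces

Throughout, $\mathfrak m$ has full support and is finite on bounded sets. An $\mathrm{RCD}(-\kappa,N)$ space is also $\mathrm{RCD}(-\kappa,N')$ for $N\le N'\le\infty$, so we may assume $N>2$. We use the calculus of [13] and the facts recalled below. Integrals are taken with respect to $\mathfrak m$ or $\mathfrak m\otimes dt$.

### 2.1. Sobolev spaces

For $1<r<\infty$ the space $W^{1,r}(X)$ is reflexive, and Lipschitz functions with bounded support are dense in it [1]. The gradient does not depend on the exponent: if $g\in W^{1,r}(X)$ and $g,|\nabla g|\in L^q$ for some $1<q<\infty$, then $g\in W^{1,q}(X)$ with the same gradient [15]. A Sobolev function with $|\nabla g|\le L$ a.e. has an $L$-Lipschitz representative [2].

### 2.2. The heat flow and the Hessian

The heat semigroup $P_\epsilon$ is Markov and preserves mass. By [24],
$$|\nabla P_\epsilon g|\le e^{\kappa\epsilon}P_\epsilon|\nabla g|\qquad\text{for } g\in W^{1,2}(X). \tag{2.1}$$
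The semigroup maps $L^2\cap L^\infty$ into
$$\mathrm{Test}=\{g\in D(\Delta)\cap L^\infty:\ |\nabla g|\in L^\infty,\ \Delta g\in W^{1,2}(X)\}.$$

By [13, 24], every $g\in D(\Delta)$ has a Hessian. It depends linearly on $g$, and its Hilbert–Schmidt norm satisfies
$$\int|\mathrm{Hess}\,g|^2\le\int\big((\Delta g)^2+\kappa|\nabla g|^2\big). \tag{2.2}$$
If $g\in\mathrm{Test}$, then $|\nabla g|^2\in W^{1,2}(X)$ and $\nabla|\nabla g|^2=2\,\mathrm{Hess}\,g(\nabla g)$. In this case the Bochner inequality holds for every nonnegative $\psi\in W^{1,2}(X)\cap L^\infty$ in the form
$$\int\big(\psi(\Delta g)^2+\Delta g\,\langle\nabla\psi,\nabla g\rangle\big)\ge\int\Big(\psi\big(|\mathrm{Hess}\,g|^2-\kappa|\nabla g|^2\big)+\mathrm{Hess}\,g(\nabla g,\nabla\psi)\Big). \tag{2.3}$$

We write $H^{1,2}_C(TX)$ for the Hilbert space of Sobolev vector fields defined in [13]. It contains $\psi\nabla g$ for all $\psi$ and $g$ as in (2.3), and the Leibniz rule holds.

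### 2.3. Volume growth and the Sobolev inequality

By [26, Part I, Theorem 4.24], there is $C_0=C_0(X,x_0)$ such that
$$\log\mathfrak m(B_R)\le C_0(1+R)+\kappa R^2\qquad\text{for all } R>0. \tag{2.4}$$

If $N<\infty$, the space is locally doubling and supports a Poincaré inequality [23, 26]. Suppose in addition that $\kappa\le1$ and $\mathfrak m(B_1)=1$. Then, by [16], every $g\in W^{1,2}(X)$ vanishing outside $B_{1/2}$ satisfies
$$\|g\|^2_{L^{2N/(N-2)}}\le C(N)\int\big(|\nabla g|^2+g^2\big). \tag{2.5}$$

## 3. Assumptions and main results

Set
$$A(\xi)=|\xi|^{p-2}\xi,\qquad Q'=B_{R/2}\times(T/2,T),\qquad |Q|=T\,\mathfrak m(B_R).$$

**Definition 3.1.** A function $u\in L^\infty(Q;\mathbb R^k)$ is a *bounded weak solution* of (1.1) if the following hold for every $R'<R$.

1. We have $\chi u\in L^p(0,T;W^{1,p}(X))$ for every Lipschitz function $\chi$ vanishing outside $B_{R'}$.
2. For every Lipschitz map $\varphi$ vanishing outside $B_{R'}\times J$, with $J\Subset(0,T)$,
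$$\iint\big(u\cdot\varphi_t-\langle A(\nabla u),\nabla\varphi\rangle\big)=0 .$$

A bounded function on $X$ is *$p$-harmonic* if it is a time-independent weak solution in every cylinder.

For a solution with $|u|\le M$, $M>0$, we put
$$\Theta=\frac MR+M\sqrt\kappa+\Big(\frac{M^2}T\Big)^{1/p}.$$
Constants may be added to $u$, so $M$ can be taken to be its oscillation.

**Theorem 3.1.** *Let $X$ be an $\mathrm{RCD}(-\kappa,N)$ space with $N<\infty$, let $1<p<\infty$, and let $u$ be a weak solution of (1.1) with $|u|\le M$. Then*
$$|\nabla u|\le C\Theta\quad\text{a.e. in } Q',\qquad C=C(p,N).$$
*Moreover, $u$ has a representative that satisfies*
$$|u(x,t)-u(y,t')|\le C\big(\Theta\,\mathsf d(x,y)+\Theta^{p/2}|t-t'|^{1/2}\big)\quad\text{in } Q'.$$

**Theorem 3.2.** *Let $X$ be an $\mathrm{RCD}(-\kappa,\infty)$ space, let $1<p<\infty$, and let $u$ be a weak solution of (1.1) with $|u|\le M$.*

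*(i) For every $q\ge4$,*
$$\|\nabla u\|_{L^q(Q')}\le C(p)\Big(\frac{qM}R+M\sqrt{q\kappa}+\Big(\frac{qM^2}T\Big)^{1/p}\Big)|Q|^{1/q}. \tag{3.1}$$
*In particular, $\iint_{Q'}\exp\big(c(p)|\nabla u|/\Theta\big)\le C(p)|Q|$ for some $c(p)>0$.*

*(ii) For every Lipschitz function $\eta$ on $X\times(0,T)$ vanishing outside $Q'$,*
$$\eta u_t\in L^2(Q),\qquad \eta|\nabla u|^{\frac{p-2}2}\nabla u^\alpha\in L^2\big(0,T;H^{1,2}_C(TX)\big),\quad \alpha=1,\dots,k.$$

**Theorem 3.3.** *Let $X$ be an $\mathrm{RCD}(-\kappa,\infty)$ space, let $1<p<\infty$, and let $u:X\to\mathbb R$ be bounded and $p$-harmonic. Then $u$ has a Lipschitz representative, and*
$$\operatorname{Lip}u\le C(p)\sqrt\kappa\,\operatorname{osc}_Xu .$$
*If $\kappa=0$, then $u$ is constant.*

The order $\sqrt\kappa$ is optimal. To see this, take the real line with the measure $e^{\kappa x^2/2}dx$ and the function with $u'=e^{-\kappa x^2/(2(p-1))}$.

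Section 4 contains the second-order calculus that we need. The approximate solutions are constructed in Section 5 and estimated in Section 6. The theorems are proved in Section 7.

**Notation.** The constants $c$ and $C$ are positive and depend only on $p$, unless stated otherwise. For a map $v=(v^1,\dots,v^k)$ with components in $D(\Delta)$ we write
$$s=|\nabla v|^2,\qquad |H|^2=\sum_\alpha|\mathrm{Hess}\,v^\alpha|^2,\qquad Y=\sum_\alpha\mathrm{Hess}\,v^\alpha(\nabla v^\alpha).$$
Thus $|Y|^2\le s|H|^2$.

## 4. Auxiliary propositions

Fix a smooth concave nondecreasing function $\sigma$ on $[0,\infty)$ that equals the identity on $[0,1]$ and is constant on $[3,\infty)$. For $n\in\mathbb N$ define
$$a_n(s)=\Big(\frac1n+n\sigma\Big(\frac sn\Big)\Big)^{\frac{p-2}2},\qquad A_n(\xi)=a_n(|\xi|^2)\xi,\qquad F_n(t)=\int_0^t a_n(\tau^2)\tau\,d\tau,$$
$$\vartheta_n(s)=1+\frac{2sa_n'(s)}{a_n(s)},\qquad \Lambda_n(s)=sa_n(s).$$
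We often drop the index $n$.

By concavity, $0\le t\sigma'(t)\le\sigma(t)$. A direct computation then gives, uniformly in $n$,
$$\min\{1,p-1\}\le\vartheta\le\max\{1,p-1\},\qquad s|\vartheta'(s)|\le C. \tag{4.1}$$
Since $s\Lambda'/\Lambda=(1+\vartheta)/2$, it follows that
$$\lambda^{1/2}\Lambda(s)\le\Lambda(\lambda s)\le\lambda^{(p+2)/2}\Lambda(s)\qquad\text{for } \lambda\ge1. \tag{4.2}$$
With $\nu=|p-2|/2$ we also have
$$cs^{-\nu}\le a(s)\le Cs^{\nu}\ \text{ for } s\ge1,\qquad F_n(t)\ge ct^{\min\{p,2\}}-C. \tag{4.3}$$

Note that $F_n''(t)=(a\vartheta)(t^2)$. Hence $A_n$ is Lipschitz and strongly monotone for each fixed $n$. As $n\to\infty$, $A_n\to A$ uniformly on bounded sets.

**Lemma 4.1.** *Let $v\in W^{1,2}(X;\mathbb R^k)$ and $\operatorname{div}A_n(\nabla v)=g\in L^2$. Then $v\in D(\Delta)$, and*
$$\|\Delta v\|_2\le C(n,p,\kappa)\big(\|g\|_2+\|\nabla v\|_2\big).$$

*Proof.* In this proof the constants may depend on $n$ and $\kappa$. Put $\lambda_0=\inf F_n''>0$ and $G(t)=F_n(t)-\lambda_0t^2/2$. The function $G$ is convex and nondecreasing, and $G'(t)\le Ct$.

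Let $\epsilon\le1$. By (2.1) and Minkowski's inequality, $|\nabla P_\epsilon v|\le e^{\kappa\epsilon}P_\epsilon|\nabla v|$. Jensen's inequality and conservation of mass give
$$\int G(|\nabla P_\epsilon v|)\le\int G(e^{\kappa\epsilon}|\nabla v|)\le\int G(|\nabla v|)+C\epsilon\|\nabla v\|_2^2 .$$

Test the equation with $v-P_\epsilon v$. The map $\xi\mapsto G(|\xi|)$ is convex with gradient $A_n(\xi)-\lambda_0\xi$. Therefore
$$-\int g\cdot(v-P_\epsilon v)\ge\lambda_0\int\langle\nabla v,\nabla(v-P_\epsilon v)\rangle-C\epsilon\|\nabla v\|_2^2 .$$
We have $\mu(1-e^{-\epsilon\mu})\ge\epsilon^{-1}(1-e^{-\epsilon\mu})^2$ for all $\mu\ge0$. By the spectral theorem, the integral on the right is thus at least $\epsilon^{-1}\|v-P_\epsilon v\|_2^2$. It follows that
$$\epsilon^{-1}\|v-P_\epsilon v\|_2\le C(\|g\|_2+\|\nabla v\|_2)$$
uniformly in $\epsilon$, which proves the lemma. ∎

The following interpolation inequality is known, see [3]. We include its short proof.

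**Lemma 4.2.** *Let $g\in D(\Delta)\cap L^\infty$. Then*
$$\|\nabla g\|_4^2\le\|g\|_\infty\big(\|\Delta g\|_2+2\|\mathrm{Hess}\,g\|_2\big).$$
*As $\epsilon\to0$, we have $\nabla P_\epsilon g\to\nabla g$ in $L^2\cap L^4$. The Laplacians and Hessians converge in $L^2$.*

*Proof.* For $g\in\mathrm{Test}$, integration by parts gives
$$\int|\nabla g|^4=-\int g\big(\Delta g\,|\nabla g|^2+2\,\mathrm{Hess}\,g(\nabla g,\nabla g)\big),$$
and the inequality follows from the Cauchy–Schwarz inequality.

In general, $P_\epsilon g\to g$ in the graph norm of $\Delta$, so the Hessians converge by (2.2). It remains to apply the inequality to $P_\epsilon g-P_{\epsilon'}g$ and to $P_\epsilon g$. ∎

Let $\mathcal C$ be the class of bounded nonnegative functions $h\in C^1[0,\infty)$ for which $(1+s)h'(s)$ is bounded. Note that $a_n\in\mathcal C$. For vector fields $\xi,\xi'$ put
$$\mathcal A(\xi,\xi')=a(s)\langle\xi,\xi'\rangle+2a'(s)\sum_\alpha\langle\xi,\nabla v^\alpha\rangle\langle\xi',\nabla v^\alpha\rangle .$$
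This form is symmetric. By (4.1),
$$c\,a|\xi|^2\le\mathcal A(\xi,\xi)\le C\,a|\xi|^2 .$$

**Lemma 4.3.** *Let $v$ have components in $D(\Delta)\cap L^\infty$, and let $h\in\mathcal C$. Let $\omega\in W^{1,2}(X)\cap L^\infty$ be nonnegative, with bounded support and $|\nabla\omega|\in L^4$. Then $b=h(s)\omega$ belongs to $W^{1,2}(X)$, with $\nabla b=2h'(s)\omega Y+h(s)\nabla\omega$, and*
$$\sum_\alpha\int\operatorname{div}(a\nabla v^\alpha)\operatorname{div}(b\nabla v^\alpha)\ge\int\big(c\,ab|H|^2+\mathcal A(Y,\nabla b)-\kappa abs\big). \tag{4.4}$$

*Proof.* Suppose first that $v^\alpha\in\mathrm{Test}$. Then $\nabla a=2a'Y$, and
$$\operatorname{div}(a\nabla v^\alpha)\operatorname{div}(b\nabla v^\alpha)=ab(\Delta v^\alpha)^2+\Delta v^\alpha\langle\nabla(ab),\nabla v^\alpha\rangle+\langle\nabla a,\nabla v^\alpha\rangle\langle\nabla b,\nabla v^\alpha\rangle .$$
Apply (2.3) with $\psi=ab$ to the first two terms and sum over $\alpha$. The left-hand side of (4.4) is then at least
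$$\int\Big(b\big(a|H|^2+2a'|Y|^2\big)+\mathcal A(Y,\nabla b)-\kappa abs\Big).$$
By (4.1) and the bound $|Y|^2\le s|H|^2$, we have $a|H|^2+2a'|Y|^2\ge\min\{1,p-1\}\,a|H|^2$. This proves (4.4) for test functions.

In general, apply the result to $P_\epsilon v$, keeping $\omega$ fixed. Up to a bounded continuous function of the gradient, each term is a product of two factors chosen among the Hessian, the Laplacian, the gradient, and the tensor product of the gradient with $\nabla\omega$. By Lemma 4.2 all these factors converge in $L^2$, so we may pass to the limit. The formula for $\nabla b$ follows because the gradient is a closed operator. ∎

## 5. Regularized problem

Let $X$ be an $\mathrm{RCD}(-\kappa,\infty)$ space and let $u$ be a weak solution of (1.1) with $|u|\le M$. Put
$$Q^*=\{x:\mathsf d(x,x_0)\le 3R/4\}\times[T/4,T].$$

**Proposition 5.1.** *There are integers $n_j\to\infty$ and maps*
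$$v_j\in W^{1,2}\big(0,T;W^{1,2}(X)\big)\cap L^2\big(0,T;D(\Delta)\big),\qquad |v_j|\le M,$$
*such that*
$$\partial_tv_j=\operatorname{div}A_{n_j}(\nabla v_j)\quad\text{a.e. in } Q^*. \tag{5.1}$$
*Moreover, $v_j\to u$ in $L^2(Q^*)$ and $\nabla v_j\to\nabla u$ in measure on $Q^*$.*

*Proof.* **Step 1: approximation of the data.** Let $\mathcal V$ be the space of bounded maps $y\in L^p(0,T;W^{1,p}(X))$ that vanish a.e. outside $Q^*$.

We claim that for every $\delta\in(0,1)$ there is a Lipschitz map $z$ on $X\times[0,T]$ with the following properties. It has bounded support, it vanishes near $t=0$, it satisfies $|z|\le M$, and
$$\|z-u\|_{L^2(Q^*)}+\|\nabla z-\nabla u\|_{L^p(Q^*)}\le\delta, \tag{5.2}$$
$$\Big|\iint\big(z_t\cdot y+\langle A(\nabla z),\nabla y\rangle\big)\Big|\le\delta\big(\|\nabla y\|_p+\|y\|_\infty\big)\qquad\text{for all } y\in\mathcal V. \tag{5.3}$$

Take a Lipschitz function $0\le\chi\le1$ that equals $1$ on $B_{7R/8}\times(T/8,T)$ and vanishes outside $B_{15R/16}\times(T/16,T]$. Let $(\cdot)^\epsilon$ denote mollification in time over the preceding interval of length $\epsilon<T/8$. The equation and the density of Lipschitz functions give
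$$\iint\partial_t(\chi u)^\epsilon\cdot y=-\iint\langle A(\nabla u)^\epsilon,\nabla y\rangle\qquad\text{for all } y\in\mathcal V .$$
Furthermore, $A(\nabla u)^\epsilon\to A(\nabla u)$ in $L^{p'}(Q^*)$.

Next replace $(\chi u)^\epsilon$ by a piecewise affine interpolant in time. Approximate its nodal values in $W^{1,p}(X)$ by Lipschitz maps supported in a fixed ball. The bound $M$ can be preserved by projecting onto $\{|\xi|\le M\}\subset\mathbb R^k$ and using Mazur's lemma.

The resulting $z$ is arbitrarily close to $(\chi u)^\epsilon$ in $L^p(0,T;W^{1,p}(X))$ and in $L^2$. Its time derivative is arbitrarily close to $\partial_t(\chi u)^\epsilon$ in $L^1$. Since $A$ is continuous from $L^p$ to $L^{p'}$, the claim follows.

**Step 2: the penalized problem.** Put $\theta=\min\{1,\operatorname{dist}(\cdot,Q^*)\}$, and consider
$$v_t-\operatorname{div}A_n(\nabla v)+n\theta(v-z)=0\quad\text{in } X\times(0,T),\qquad v(0)=0. \tag{5.4}$$
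The theory of monotone operators [20, Ch. 2] gives a solution in $L^2(0,T;W^{1,2}(X))\cap C([0,T];L^2)$.

Test (5.4) with $(1-M/|v|)_+v$. The diffusion and penalty terms are nonnegative, so $|v|\le M$.

Extend $v$ and $z$ by zero to $t<0$, and let $w$ be a difference quotient of $v$ in time. The flux $A_n$ is strongly monotone, and $\theta$ and $z$ are Lipschitz. Hence
$$\frac d{dt}\|w\|_2^2+c_n\|\nabla w\|_2^2\le C_{n,z}\big(1+\|w\|_2^2\big).$$
It follows that $v_t\in L^2(0,T;W^{1,2}(X))$. Lemma 4.1 now gives $v\in L^2(0,T;D(\Delta))$.

**Step 3: convergence.** Fix $z$. Let $v_n$ solve (5.4), and put $y_n=v_n-z$. Testing with $y_n$ gives, for every $\tau\le T$,
$$\frac12\|y_n(\tau)\|_2^2+\int_0^\tau\!\!\int\big(\langle A_n(\nabla v_n),\nabla y_n\rangle+n\theta|y_n|^2\big)=-\int_0^\tau\!\!\int z_t\cdot y_n . \tag{5.5}$$
By convexity of $F_n$,
$$\iint\big(F_n(|\nabla v_n|)+n\theta|y_n|^2\big)\le\iint\big(F_n(|\nabla z|)-z_t\cdot y_n\big). \tag{5.6}$$
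The right-hand side is bounded independently of $n$.

By (4.3), a subsequence of $y_n$ converges weakly, together with its gradient, in $L^{\min\{p,2\}}$ on bounded sets. The limit $y$ satisfies $|y|\le2M$ and vanishes outside $Q^*$.

The functions $F_n$ are convex and converge to $t^p/p$ in $C^1$ on bounded intervals. We may therefore pass to the lower limit in (5.6), which gives
$$\frac1p\iint_{Q^*}|\nabla z+\nabla y|^p\le\frac1p\iint_{Q^*}|\nabla z|^p-\iint z_t\cdot y .$$
Thus $y\in\mathcal V$. By (5.2) and (5.3), $\|\nabla y\|_p\le C_u$ with a constant independent of $\delta$.

Now subtract $\int_0^\tau\!\int\langle A_n(\nabla z),\nabla y_n\rangle$ from both sides of (5.5). Let $n\to\infty$ along the subsequence, and apply (5.3) to $y1_{\{t<\tau\}}$. For every $\tau$ we obtain
$$\limsup_{n\to\infty}\Big(\frac12\|y_n(\tau)\|_2^2+\int_0^\tau\!\!\int\langle A_n(\nabla v_n)-A_n(\nabla z),\nabla y_n\rangle\Big)\le(C_u+2M)\delta .$$

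Take $\delta_j\to0$, the corresponding maps $z_j$, and sufficiently large integers $n_j$. Denote the solutions of (5.4) by $v_j$. By dominated convergence in $\tau$, we can arrange that $v_j-z_j\to0$ in $L^2(Q^*)$. We can also arrange that
$$\langle A_{n_j}(\nabla v_j)-A_{n_j}(\nabla z_j),\nabla v_j-\nabla z_j\rangle\to0\quad\text{in } L^1(Q^*).$$
If $|\xi'|\le L$ and $|\xi-\xi'|\ge\varepsilon$, then $\langle A_n(\xi)-A_n(\xi'),\xi-\xi'\rangle\ge c(p,L,\varepsilon)>0$ uniformly in $n$. Together with (5.2), this shows that $\nabla v_j\to\nabla u$ in measure. ∎

## 6. A priori estimates

In this section $v=v_j$ and $a=a_{n_j}$. By Lemma 4.2, $|\nabla v|\in L^4(X\times(0,T))$. A *cut-off* is a Lipschitz function $0\le\eta\le1$ on $X\times[0,T]$ that vanishes outside $Q^*$.

Let $h\in\mathcal C$ and $\Psi(s)=\frac12\int_0^sh$. Let $\omega=\eta^2\phi(v)$, where $\eta$ is a cut-off and $\phi$ is smooth and positive, and put $b=h(s)\omega$. By (5.1), the left-hand side of (4.4) equals
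$$\sum_\alpha\int v^\alpha_t\operatorname{div}(b\nabla v^\alpha)=-\int b\,\langle\nabla v_t,\nabla v\rangle=-\int\omega\,\partial_t\Psi(s).$$
Hence, for a.e. $t$,
$$\int\omega\,\partial_t\Psi(s)+\int\big(c\,ab|H|^2+\mathcal A(Y,\nabla b)\big)\le\kappa\int abs . \tag{6.1}$$

### 6.1. A priori estimates I: dimension-free bounds

For $\gamma=0$ or $\gamma\ge1$, and for $L\ge1$, we use the weight
$$h(s)=\Big(\frac s{1+s/L}\Big)^\gamma\in\mathcal C,\qquad \gamma_s:=\frac{sh'(s)}{h(s)}=\frac\gamma{1+s/L}.$$
Since $-s\frac{d}{ds}\gamma_s\le\gamma_s$, the derivative of $sh/(1+\gamma_s)$ is at most
$$h\Big(1+\frac{\gamma_s}{(1+\gamma_s)^2}\Big)\le\frac54h .$$
Therefore
$$sh(s)\le\tfrac52(1+\gamma_s)\Psi(s). \tag{6.2}$$
As $L\to\infty$, $\Psi(s)$ increases to $s^{\gamma+1}/(2\gamma+2)$.

**Lemma 6.1.** *For every cut-off $\eta$,*
$$\sup_t\int\Psi\eta^2+\iint\eta^2\Big(ah|H|^2+\frac{\Lambda(s)\Psi}{M^2}\Big)\le C\iint\Psi\Big(a|\nabla\eta|^2+(\gamma+1)\kappa a\eta^2+|\partial_t\eta^2|\Big). \tag{6.3}$$
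*The constant $C$ does not depend on $\gamma$, $L$ or $j$.*

*Proof.* In (6.1) take $\phi(v)=1+\beta|v|^2/M^2$, with $\beta\in(0,1]$ to be chosen. Then $1\le\phi\le2$ and $|\nabla\phi(v)|\le2\beta\sqrt s/M$. Put
$$\mathcal D=a\big(h|H|^2+h'|Y|^2\big).$$
We have $\mathcal A(Y,\nabla b)=2h'\omega\mathcal A(Y,Y)+h\mathcal A(Y,\nabla\omega)$. The second integral in (6.1) is therefore at least
$$c\int\mathcal D\eta^2-C\int ah|Y|\,\eta E,\qquad E:=|\nabla\eta|+\frac{\beta\sqrt s}M\,\eta .$$

For the first integral, write
$$\int\omega\,\partial_t\Psi=\frac d{dt}\int\omega\Psi-\int\Psi\phi\,\partial_t\eta^2-\frac{2\beta}{M^2}\int\Psi\eta^2\,v\cdot v_t .$$
To treat the last term, test (5.1) with $v\Psi(s)\eta^2$. This is justified by truncating $\Psi$, because $|\nabla v|\in L^4$ and $|H|\in L^2$. Since $\nabla\Psi(s)=hY$, we get
$$-\int\Psi\eta^2\,v\cdot v_t\ge\int\Lambda(s)\Psi\eta^2-M\int a\sqrt s\,\big(h|Y|\eta^2+2\Psi\eta|\nabla\eta|\big).$$

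We now combine these inequalities. We bound the curvature term by (6.2), and we use $2\beta\sqrt s\,\eta|\nabla\eta|/M\le E^2$. This gives
$$\begin{aligned}
\frac d{dt}\int\omega\Psi+c\int\mathcal D\eta^2+\frac{2\beta}{M^2}\int\Lambda(s)\Psi\eta^2
\le{}& C\int\big(ah|Y|\eta E+a\Psi E^2\big)\\
&+C\int\Psi\big((\gamma+1)\kappa a\eta^2+|\partial_t\eta^2|\big).
\end{aligned}$$

Where $s>0$ we have $\mathcal D\ge ah(1+\gamma_s)|Y|^2/s$. By Young's inequality and (6.2), for every $\varepsilon>0$,
$$ah|Y|\eta E\le\varepsilon\mathcal D\eta^2+\frac{ahs}{4\varepsilon(1+\gamma_s)}E^2\le\varepsilon\mathcal D\eta^2+\frac1\varepsilon\,a\Psi E^2 .$$
Finally,
$$a\Psi E^2\le2a\Psi|\nabla\eta|^2+\frac{2\beta^2}{M^2}\Lambda(s)\Psi\eta^2 .$$
Choose first $\varepsilon$ and then $\beta$ small, both depending only on $p$. Absorb the corresponding terms and integrate in time. ∎

**Lemma 6.2.** *Let $q\ge4$, and put*
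$$\Theta_q=C_1\Big(\frac{qM}R+M\sqrt{q\kappa}+\Big(\frac{qM^2}T\Big)^{1/p}\Big),$$
*where $C_1=C_1(p)$ is sufficiently large. Then, for all large $j$,*
$$\iint_{Q'}|\nabla v_j|^q\le(q+1)\,\Theta_q^q\,|Q| .$$

*Proof.* Define $\gamma$ by $q=2\gamma+2$. Choose a cut-off $\zeta$ with $\zeta=1$ on $Q'$, $|\nabla\zeta|\le4/R$ and $|\zeta_t|\le4/T$. Apply (6.3) with $\eta=\zeta^l$, where $l=\gamma+p+2\le Cq$.

For large $j$ we have $\Lambda(\Theta_q^2)\ge\Theta_q^p/2$. If $C_1$ is large, (6.3) therefore gives
$$\iint\Lambda(s)\Psi\zeta^{2l}\le\frac14\iint\Psi\Big(\Theta_q^2\,a\,\zeta^{2l-2}+\Lambda(\Theta_q^2)\,\zeta^{2l-1}\Big).$$
The left-hand side is finite, since $|\nabla v|\in L^4$. We split the integral on the right into two parts.

On the set $\{s\zeta^2\ge\Theta_q^2\}$ we have $\Theta_q^2a\le\Lambda(s)\zeta^2$. By (4.2), we also have $\Lambda(\Theta_q^2)\le\Lambda(s\zeta^2)\le\zeta\Lambda(s)$. This part is at most half of the left-hand side.

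On the set $\{s\zeta^2<\Theta_q^2,\ \zeta>0\}$ we use $\Psi\le s^{\gamma+1}$ and $a\Psi\le\Lambda(s)s^\gamma$. By (4.2), $\Lambda(s)\le\zeta^{-p-2}\Lambda(\Theta_q^2)$. By the choice of $l$, each of the two terms of the integrand is at most $\Lambda(\Theta_q^2)\Theta_q^q$.

Hence
$$\iint\Lambda(s)\Psi\zeta^{2l}\le\Lambda(\Theta_q^2)\,\Theta_q^q\,|Q| .$$
Letting $L\to\infty$ gives
$$\iint_{Q'}\Lambda(s)s^{q/2}\le q\,\Lambda(\Theta_q^2)\,\Theta_q^q\,|Q| .$$
The lemma follows, because $\Lambda(s)\ge\Lambda(\Theta_q^2)$ wherever $s\ge\Theta_q^2$. ∎

Put $S=\max\{1,s\}$. Let $L\to\infty$ in (6.3), and use (4.3) together with the monotonicity of $\Lambda$. For every cut-off $\eta$ we obtain
$$\sup_t\int s^{\gamma+1}\eta^2+\iint as^\gamma|H|^2\eta^2\le C(\gamma+1)^2K_\eta\iint_{\{\eta>0\}}S^{\gamma+1+\nu}, \tag{6.4}$$
where $K_\eta=1+\kappa+\|\nabla\eta\|_\infty^2+\|\eta_t\|_\infty$.

Next, test (5.1) with $v_t\eta^2$ and use $\langle A_n(\nabla v),\nabla v_t\rangle=\partial_tF_n(|\nabla v|)$. This gives
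$$\iint|v_t|^2\eta^2\le C\iint\Big(a^2s|\nabla\eta|^2+F_n(|\nabla v|)\,|\partial_t\eta^2|\Big)\le CK_\eta\iint_{\{\eta>0\}}S^{1+2\nu}. \tag{6.5}$$

### 6.2. A priori estimates II: the case $N<\infty$

**Lemma 6.3.** *Let $N<\infty$, $M=R=T=1$, $\kappa\le1$ and $\mathfrak m(B_1)=1$. Then, for all large $j$,*
$$|\nabla v_j|\le C(p,N)\quad\text{a.e. in } B_{1/4}\times(3/4,1).$$

*Proof.* We use Moser's iteration. In this proof the constants may also depend on $N$.

Put $\chi=1+2/N$. Let $\mu=\gamma+1\ge2$, and let $\eta$ be a cut-off vanishing outside $Q'$. Suppose that the right-hand side of (6.4) is finite. By (4.1),
$$\big|\nabla(as^\mu)^{1/2}\big|\le C\mu\,(as^{\mu-1})^{1/2}|H| .$$
A truncation argument shows that $G=(as^\mu)^{1/2}\eta$ belongs to $L^2(0,1;W^{1,2}(X))$. By Hölder's inequality, (2.5) and (6.4),
$$\iint as^{\mu\chi}\eta^{2\chi}\le\sup_t\Big(\int s^\mu\eta^2\Big)^{2/N}\int_0^1\|G\|^2_{L^{2N/(N-2)}}\,dt\le\Big(C\mu^4K_\eta\iint_{\{\eta>0\}}S^{\mu+\nu}\Big)^\chi .$$

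Consider the cylinders
$$Q_i=B_{(1+2^{-i})/4}\times\Big(\frac{3-2^{-i}}4,1\Big),\qquad i\ge0 .$$
Then $Q_0=Q'$, and by the doubling property their measures are bounded below. Choose $\eta=1$ on $Q_{i+1}$ and $\eta=0$ outside $Q_i$, with $K_\eta\le C4^i$. By (4.3),
$$\iint_{Q_{i+1}}S^{\mu\chi-\nu}\le\Big(C\mu^44^i\iint_{Q_i}S^{\mu+\nu}\Big)^\chi .$$

Set $r_i=\nu(N+1)+(2+\nu)\chi^i$. Then $r_{i+1}=(r_i-\nu)\chi-\nu$, so we may take $\mu=r_i-\nu$. Iterating, we find
$$\Big(\iint_{Q_i}S^{r_i}\Big)^{\chi^{-i}}\le C\iint_{Q'}S^{r_0}\qquad\text{for all } i .$$
By Lemma 6.2 with $q=2r_0$, the right-hand side is bounded for large $j$. Since $r_i\chi^{-i}\to2+\nu$, letting $i\to\infty$ proves the lemma. ∎

## 7. Regularity of weak solutions

### 7.1. Proof of Theorem 3.2

Estimate (3.1) follows from Lemma 6.2, Proposition 5.1 and Fatou's lemma. It implies $\|\nabla u\|_{L^q(Q')}\le Cq\,\Theta\,|Q|^{1/q}$. Summing the exponential series gives the second assertion of (i).

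For (ii) we may assume $0\le\eta\le1$. By (6.5) and Lemma 6.2, the sequence $\eta\,\partial_tv_j$ is bounded in $L^2$. Hence $\eta u_t\in L^2$, and
$$\eta\,\partial_tv_j\rightharpoonup\eta u_t\quad\text{in } L^2 . \tag{7.1}$$

Consider the fields $V_j=\eta\,a(s)^{1/2}\nabla v_j^\alpha$. Approximating by the heat flow as in Lemma 4.3, we see that they belong to $H^{1,2}_C(TX)$ for a.e. $t$, with
$$|\nabla V_j|\le C\sqrt a\,\big(\eta|H|+\sqrt s\,|\nabla\eta|\big).$$
By (6.4) with $\gamma=0$ and Lemma 6.2, they are bounded in $L^2(0,T;H^{1,2}_C(TX))$. They also converge in measure to $\eta|\nabla u|^{(p-2)/2}\nabla u^\alpha$. This field is therefore their weak limit. ∎

### 7.2. Proof of Theorem 3.1

Put
$$r=\frac M{2\Theta},\qquad \tau=M^{2-p}r^p=\frac{M^2}{(2\Theta)^p}.$$
Then $r\le R/2$, $\tau\le T/2$ and $\kappa r^2\le1$.

Fix $(x_1,t_1)\in B_{R/2}\times(T/2,T]$. The rescaled space $\big(X,\mathsf d/r,\mathfrak m/\mathfrak m(B_r(x_1))\big)$ is $\mathrm{RCD}(-1,N)$. On this space, the map
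$$\tilde u(x,t)=M^{-1}u(x,t_1-\tau+\tau t)$$
solves (1.1) in $B_1(x_1)\times(0,1)$ and is bounded by $1$.

By Lemma 6.3 and Proposition 5.1, $|\nabla\tilde u|\le C(p,N)$ a.e. in $B_{1/4}(x_1)\times(3/4,1)$. Returning to the original variables and covering $Q'$, we obtain $|\nabla u|\le C\Theta$ a.e. in $Q'$.

It remains to prove the modulus of continuity. Multiplying by a cut-off and using Section 2.1, we see that $\tilde u(\cdot,t)$ is $C$-Lipschitz in $B_{1/8}(x_1)$ for a.e. $t\in(3/4,1)$.

Let $x\in B_{1/16}(x_1)$ and $\rho\le1/16$. Take a Lipschitz function $\psi$ with values in $[0,1]$ that equals $1$ on $B_{\rho/2}(x)$, vanishes outside $B_\rho(x)$, and satisfies $|\nabla\psi|\le2/\rho$.

The $\psi$-weighted mean of $\tilde u(\cdot,t)$ differs from $\tilde u(x,t)$ by at most $C\rho$. By the equation and the doubling property, this mean is Lipschitz in $t$ with constant $C/\rho$. Choosing $\rho=|t-t'|^{1/2}/16$ gives
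$$|\tilde u(x,t)-\tilde u(x,t')|\le C|t-t'|^{1/2}.$$

After scaling back, this proves the assertion when $\mathsf d(x,y)<r/16$ and $|t-t'|<\tau/4$. For all other pairs of points it follows from $|u|\le M$. ∎

### 7.3. Proof of Theorem 3.3

After subtracting a constant, we may assume $|u|\le M=\operatorname{osc}u$ and $M>0$. Fix $R\geq 1$ and $\gamma\ge1$. We regard $u$ as a solution in $B_{2R}\times(0,2)$ and take the approximations $v=v_j$ of Proposition 5.1. By Lemma 6.2, $\nabla v_j$ is eventually bounded in $L^q(B_R\times(1,2))$, for every finite $q$.

Let $\zeta$ be a Lipschitz function with values in $[0,1]$ that equals $1$ on $B_{R/2}$, vanishes outside $B_R$, and satisfies $|\nabla\zeta|\le2/R$. Let $\xi\in C_c^\infty(1,2)$ satisfy $0\le\xi\le1$ and $\xi\not\equiv0$. Put
$$q=p+2\gamma+2,\qquad \eta=\xi(t)\,\zeta(x)^{q/2},\qquad \lambda=\frac\beta{M^2},\qquad \phi=e^{\gamma\lambda v^2},$$
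where $\beta\in(0,1]$ will be chosen later.

**Step 1: an exact square.** By (6.4), for each fixed $J$ and all large $j$, the function $S^J|H|^2\eta^2$ is integrable. We may thus integrate (6.1) in time and let $L\to\infty$. With $b=s^\gamma\phi\eta^2$ and $\Psi=s^{\gamma+1}/(2\gamma+2)$, this gives
$$\iint\big(c\,ab|H|^2+\mathcal A(Y,\nabla b)\big)\le\kappa\iint abs+\iint\Psi\,\partial_t(\phi\eta^2). \tag{7.2}$$

Introduce the field $Z=Y+\lambda sv\nabla v$. Then
$$\nabla b=2\gamma s^{\gamma-1}\phi\eta^2Z+2s^\gamma\phi\,\eta\nabla\eta .$$
Completing the square,
$$\mathcal A(Z,\nabla b)\ge-\frac1{2\gamma}\,s^{\gamma+1}\phi\,\mathcal A(\nabla\eta,\nabla\eta).$$
Since $v$ is scalar, $\mathcal A(\nabla v,\cdot)=a\vartheta\langle\nabla v,\cdot\rangle$. Therefore
$$\mathcal A(Y,\nabla b)\ge-\frac C\gamma\,as^{\gamma+1}\phi|\nabla\eta|^2-\lambda\vartheta asv\,\langle\nabla v,\nabla b\rangle . \tag{7.3}$$

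Testing (5.1) with $\vartheta(s)svb$ yields
$$-\iint\vartheta asv\,\langle\nabla v,\nabla b\rangle=\iint\Big(\vartheta as^2b+2(s\vartheta)'avb\,\langle Y,\nabla v\rangle+\vartheta svb\,v_t\Big). \tag{7.4}$$
By (4.1), for every $\varepsilon>0$ the middle term, multiplied by $\lambda$, is bounded in absolute value by
$$C\lambda Mabs|H|\le\varepsilon\,ab|H|^2+\frac{C\beta}\varepsilon\,\lambda as^2b .$$
Choose $\varepsilon$ and then $\beta$ small, both depending only on $p$. Combining (7.2), (7.3) and (7.4), we get
$$c\lambda\iint as^2b\le\iint as^{\gamma+1}\phi\Big(\kappa\eta^2+\frac C\gamma|\nabla\eta|^2\Big)+\iint\Psi\phi\,\partial_t\eta^2+\iint G_j\,\eta v_t, \tag{7.5}$$
where $G_j=\lambda v\phi\eta\big(2\gamma\Psi-\vartheta s^{\gamma+1}\big)$.

**Step 2: passage to the limit.** Convergence in measure and the $L^q$ bounds show that $G_j$ converges strongly in $L^2$. By (7.1), $\eta\,\partial_tv_j\rightharpoonup0$. Hence the last term of (7.5) tends to zero. The preceding term also tends to zero, because $u$ does not depend on time and $\int\partial_t\xi^2\,dt=0$.

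Put $f=|\nabla u|$ and $d\mu=e^{\gamma\lambda u^2}d\mathfrak m$. Since $q^2/\gamma\le C\gamma$, the limit of (7.5) gives
$$\int_{B_R}(f\zeta)^q\,d\mu\le CM^2\Big(\kappa+\frac\gamma{R^2}\Big)\int_{B_R}(f\zeta)^{q-2}\,d\mu .$$
By Hölder's inequality and the bounds $1\le e^{\gamma\lambda u^2}\le e^\gamma$,
$$\|\nabla u\|_{L^q(B_{R/2})}\le CM\Big(\sqrt\kappa+\frac{\sqrt\gamma}R\Big)\,\mathfrak m(B_R)^{1/q}. \tag{7.6}$$

**Step 3: conclusion.** Choose $\gamma=R+\kappa R^2$ and let $R\to\infty$. Then $q\to\infty$ and $\sqrt\gamma/R\to\sqrt\kappa$.

By (2.4), $\limsup\mathfrak m(B_R)^{1/q}$ is finite. If $\kappa>0$, it is at most $e^{1/2}$. In both cases (7.6) gives
$$\|\nabla u\|_{L^\infty(X)}\le C(p)\sqrt\kappa\,M .$$
Finally, multiply $u$ by cut-off functions whose slopes tend to zero, and apply Section 2.1. This shows that $u$ has a representative with this Lipschitz constant. ∎
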